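\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\CHur}{CHur}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Hn}{\mathsf{Hn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Unstable homology of Hurwitz spaces and the error term in Malle's conjecture for function fields}
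\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every finite group, the unstable homology of Hurwitz spaces grows subexponentially along the optimal line of homological stability, and we bound its growth at every distance from that line. As a consequence, the error term in counting $G$-covers of the line over a fixed, explicitly large $\F_q$ is at most the power of $X$ predicted by the optimal slope, with no loss from Betti numbers. The proof makes a second braid group act on the homology by permuting large clusters of branch points.
\end{abstract}

\section{Introduction}

Malle's conjecture predicts how many extensions of a global field have a given Galois group and bounded discriminant. Over $\F_q(t)$ this is a question about points on Hurwitz spaces, and its basic case is the following.

Let $G$ be a finite group generated by a nontrivial conjugacy class $c$. Let $q$ be a prime power which is coprime to $|G|$ and such that $c$ is closed under $g\mapsto g^q$. Write $N_n(q)$ for the number of geometrically connected $G$-covers of $\mathbb{P}^1$ over $\F_q$ having exactly $n$ geometric branch points in $\mathbb{A}^1$, all of type $c$, and put $X=q^n$. Transpositions in a symmetric group give the count of fields of squarefree discriminant. Reflections in a generalized dihedral group give the Cohen--Lenstra moments.

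Ellenberg, Venkatesh and Westerland \cite{evw} related such counts to homological stability, which they proved under a non-splitting condition on $(G,c)$. Ellenberg, Tran and Westerland \cite{etw} identified the homology of Hurwitz spaces with the cohomology of a quantum shuffle algebra, and deduced the upper bound in the weak Malle conjecture for large $q$. Landesman and Levy \cite{ll0,ll1,ll2} then proved stability in general and computed the stable homology. This gives the main term of $N_n(q)$ for large $q$.

The remainder comes from the unstable homology, about which much less is known. Secondary terms have been found for cubic and quartic extensions by means of parametrizations; see \cite{chang} and the references in \cite{ma2}. For general groups, Ma \cite{ma1,ma2} showed that the optimal slope $\lambda$ of the stable range can be approximated by finite computations. The method of these papers bounds the remainder by
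\begin{equation}\label{old}
O\big((2|c|)^n\,X^{1-\lambda/2+\eps}\big).
\end{equation}
The first factor is a bound for the sum of all the Betti numbers. For fixed $q$ it is a positive power of $X$, so the exponent $1-\lambda/2$ is reached only in the limit $q\to\infty$. Discussing the same loss for Gauss sums, Ma suggests in \cite{ma1} that most of the homology should lie far from the edge of the stable range. We prove that this is so for every $(G,c)$, and as a result we replace the product in \eqref{old} by a sum.

Let $\lambda(G,c)\in(0,1]$ be the optimal slope of stability for the Hurwitz spaces of $(G,c)$, disconnected covers included (Definition \ref{slope_defn} and Proposition \ref{positive_prop}). In the non-splitting case, any slope in the sense of \cite{evw,ma2} is a lower bound for it. Let $\kappa_n(q)$ be the number of geometric components of the Hurwitz scheme $\Hn^c_{G,n}$ of \cite{etw} that are defined over $\F_q$, and let $Z_G$ be the center of $G$.

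\begin{thm}\label{count_thm}
Put $\lambda=\lambda(G,c)$. For every $q$ as above and every $\eps>0$,
\[
N_n(q)=|Z_G|\,\kappa_n(q)\,(q^n-q^{n-1})+O_{G,q,\eps}\Big(X^{1-\lambda/2+\eps}+(2|c|)^nX^{1/2+\eps}\Big).
\]
In particular, if $\lambda<1$ and $q\ge(2|c|)^{2/(1-\lambda)}$, the error is $O(X^{1-\lambda/2+\eps})$.
\end{thm}

The theorem stays true with any smaller positive number in place of $\lambda$. For example, let $G=H\rtimes\Z/2$ with $H$ abelian of odd order and rank $r$. The Cohen--Lenstra estimate of \cite{ma2} rests on the slope $1/(2r+3)$ and holds for $q$ large in terms of $H$ and $\eps$. Theorem \ref{count_thm} gives the same relative error $X^{-1/(4r+6)+\eps}$, for all $\eps$ at once, as soon as $q\ge(2|H|)^{5/2}$. Also, the condition $q>4|c|^2$ is enough for a power saving, however small the slope may be.

The topological statement behind this concerns the space $\CHur^c_{G,n}$ of connected marked covers of the disc. Each of its components covers the configuration space $\Conf_n$ of the plane, and we define the \emph{unstable homology} to be
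\[
\cU_{i,n}=\ker\Big(H_i(\CHur^c_{G,n};\Q)\longrightarrow H_0(\CHur^c_{G,n};\Q)\otimes H_i(\Conf_n;\Q)\Big).
\]

\begin{thm}\label{betti_thm}
Let $0<\lambda<1$ with $\lambda\le\lambda(G,c)$. For every $\eps>0$ there is a constant $D$ such that, for all $i$ and $n$,
\[
\dim\cU_{i,n}\le D\,(1+\eps)^n\,(2|c|)^{\frac{i-\lambda n}{1-\lambda}}.
\]
\end{thm}

The exponent vanishes on the line $i=\lambda n$ and rises linearly to its trivial value at $i=n$. Slow growth along the optimal line is what one would expect from a secondary stability theorem, but the proof needs no secondary stabilization map. It does not even need the value of $\lambda(G,c)$, or that this value is rational.

Theorem \ref{betti_thm} is a case of Theorem \ref{main_thm}, which applies to every Yetter--Drinfeld module over a finite group and allows coefficients. In particular it covers the homological vanishing theorems used for character sums in \cite{ma1}; see Corollary \ref{vanishing_cor}.

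\subsection{Sketch of proof}

The passage from Theorem \ref{betti_thm} to Theorem \ref{count_thm} is the usual one, through the trace formula and Deligne's bounds. The work is in the topology.

The guiding picture is this. Fix a large integer $w$. A homology class close to the stability line should be assembled from about $K=n/w$ clusters of $w$ branch points, with few points left over. There are exponentially many ways to choose a homology class for each cluster in turn, so this alone gains nothing. But the clusters can be braided around one another without changing the assembled class. Only the \emph{multiset} of choices should therefore matter, and the number of multisets is polynomial in $K$. Since the braiding is not symmetric, there is a price, but it is a constant per cluster. In total it is $e^{O(n/w)}$, which is negligible when $w$ is large.

We carry this out algebraically. By \cite{etw}, the homology is an $\Ext$ algebra of comodules over a Hopf algebra $A$. The trivial comodule has an injective resolution $I$ by Yetter--Drinfeld modules over $A$, so the braid group $B_K$ acts on $I^{\otimes K}$. In Section \ref{trunc_section} we cut out a subcomplex $N\subset I$, which plays the role of one cluster. We show that $N^{\otimes K}$ accounts for all unstable classes of large cohomological degree, and that $B_K$ acts trivially on those classes. In Section \ref{growth_section} we count the trivial composition factors in the cohomology of $N^{\otimes K}$. Section \ref{hurwitz_section} returns to Hurwitz spaces.

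Several ingredients are borrowed. The definition of $N$ is a form of Deligne's d\'ecalage \cite{hodge2}. Cones on central classes are a standard tool for vanishing lines, used in this setting in \cite{ll1,ma2,rw}. Cutting a configuration into blocks, without an action permuting them, is the method of \cite{ma1}. The final count was suggested by Regev's codimension argument for algebras with a polynomial identity \cite{regev}.

\subsection{Further questions}

Our results fall short of the two things one would most like to know.

First, we bound the secondary term but do not produce it, and we prove no lower bound for the error. A full expansion of $N_n(q)$ down to $X^{1/2+\eps}$ seems to require higher-order stability of the kind that Randal-Williams \cite{rw} obtains for $E_2$-algebras in chain complexes over a field of positive characteristic. We do not know how to prove this for a general group $G$.

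Second, the term $(2|c|)^nX^{1/2}$ exceeds the main term when $q<4|c|^2$. So we do not obtain infinitely many Cohen--Lenstra moments for a single $q$, a problem emphasized in \cite{bourbaki}. Theorem \ref{betti_thm} does locate the difficulty: that term is the contribution of the degrees near $i=n$.

\section{Braid homology and comodules}\label{alg_section}

Until Section \ref{hurwitz_section}, $k$ is a field of characteristic zero, $G$ is any finite group, and $V$ is a left Yetter--Drinfeld module over $kG$ of dimension $d$, where $1\le d<\infty$. Its braiding sends $v\otimes v'$ to $gv'\otimes v$ for $v\in V_g$.

\subsection{Slopes}

Put $\cH_i=\bigoplus_nH_i(B_n;V^{\otimes n})$, and call $n$ the \emph{weight}. Juxtaposition of braids makes $\bigoplus_i\cH_i$ a $G$-graded, braided commutative ring. A \emph{central class} will mean an element of $\cH_0$ of positive even weight and trivial $G$-degree. Such an element commutes with the whole ring.

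\begin{defn}\label{slope_defn}
A number $\lambda\in(0,1)$ is a \emph{slope} for $V$ if there are central classes $U_1,\dots,U_m$, with $m\ge0$, and a constant $b$ such that for every $i$ the Koszul homology
\[
\Tor_*^{k[U_1,\dots,U_m]}(\cH_i,k)
\]
vanishes in weights greater than $i/\lambda+b$. Here $k[U_1,\dots,U_m]$ is the polynomial ring. The \emph{optimal slope} $\lambda(V)$ is the supremum of the slopes, and $\lambda(G,c)=\lambda(\Q c)$.
\end{defn}

For $m=0$ this is a vanishing line for the homology. For $m=1$ it says that multiplication by $U_1$ is an isomorphism in a range $i\le\lambda n-O(1)$.

\subsection{The bosonization}

Let $\Gamma=G\times\{\pm1\}$. Make $V$ into a Yetter--Drinfeld module $V_\epsilon$ over $k\Gamma$ by placing $V_g$ in degree $(g,-1)$ and letting $-1$ act as the scalar $-1$. This changes the sign of the braiding. Let $T$ be the tensor algebra of $V_\epsilon$, regarded as a braided Hopf algebra with $V_\epsilon$ primitive and of weight one. It is the graded dual of the quantum shuffle algebra of $V_\epsilon^*$. Let $\Omega$ be the reduced cobar complex of $T$. By \cite[Theorem 1.3 and \S3]{etw} there is an isomorphism, compatible with products,
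\begin{equation}\label{etw_eqn}
H^{s,n}(\Omega)\cong H_{n-s}(B_n;V^{\otimes n}).
\end{equation}
Here $s$ is the cohomological degree, which we simply call the \emph{degree}. The isomorphism comes from identifying $\Omega$ with a cellular complex having coefficients in $V^{\otimes n}$. It therefore respects the $G$-grading, and any other decomposition of $V^{\otimes n}$ as a representation of $B_n$.\footnote{Right modules are used in \cite{etw}. Passing to left modules reflects the order of the strands, which affects neither the homology nor the action of central classes.}

Let $A=T\#k\Gamma$ be the bosonization \cite{radford}. This is an ordinary Hopf algebra, graded by weight, with bijective antipode and $\dim A_n=|\Gamma|d^n$. By a \emph{comodule} we mean a weight-graded left $A$-comodule, or equivalently a left $T$-comodule graded by weight and by $\Gamma$. Comodules have an exact tensor product over $k$. The simple comodules are the lines $k_g\langle n\rangle$ of $\Gamma$-degree $g$ and weight $n$. An injective comodule $E$ is isomorphic to the cofree comodule $T\otimes\soc E$.

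A cochain complex of comodules is \emph{admissible} if it is bounded below, vanishes in negative weights, and has finite total dimension in each weight. For such a complex $Y$, we write $H^s(Y)$ for its ordinary cohomology, and we put
\[
\HH^{s,n}(Y)=\bigoplus_{g\in\Gamma}\Ext^s(k_g\langle n\rangle,Y),\qquad \HH^s(Y)=\bigoplus_n\HH^{s,n}(Y).
\]
Thus $\HH(Y)=\Ext_T(k,Y)$. It is the cohomology of the socle of any bounded below complex of injectives quasi-isomorphic to $Y$. In particular $\HH(k)=H(\Omega)$.

\begin{defn}
An admissible complex $Y$ is \emph{transient} if $\bigoplus_n\HH^{n-i,n}(Y)$ is finite dimensional for every $i$.
\end{defn}

This is a purely qualitative condition: it says that the homology in each topological degree $i=n-s$ eventually vanishes.

\subsection{A resolution by Yetter--Drinfeld modules}

A Yetter--Drinfeld module over $A$ is a comodule with a graded left $A$-action satisfying
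\[
\delta(ax)=\sum a_{(1)}x_{(-1)}S(a_{(3)})\otimes a_{(2)}x_{(0)}.
\]
This formula shows that \emph{the $A$-submodule generated by a subcomodule is again a subcomodule}, and hence a Yetter--Drinfeld submodule.

These modules form a braided category. So if $Y$ is a complex of them, then $B_K$ acts on $Y^{\otimes K}$, with the usual signs, by automorphisms of complexes of comodules. The action is natural in $Y$.

The subalgebra $T\subset A$ is a Yetter--Drinfeld module under the adjoint action and the coproduct, and the unit $k\to T$ is a morphism. As a comodule, $A=\bigoplus_gT\otimes k_g$. For any comodule $Z$, the comodule $Z\otimes A$ is cofree, and so its summand $Z\otimes T$ is injective. Splicing the sequences obtained by tensoring $0\to k\to T\to T/k\to0$ with powers of $T/k$, we get an injective resolution
\[
k\longrightarrow I,\qquad I^s=(T/k)^{\otimes s}\otimes T,
\]
in which all maps are maps of Yetter--Drinfeld modules. The Hilbert series of $T$ is $(1-dy)^{-1}$, so that of $I$ is $(1-2dy)^{-1}$. That is,
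\begin{equation}\label{dimI}
\dim I_n=(2d)^n.
\end{equation}

\subsection{Cones and tensor products}

By \eqref{etw_eqn}, a central class $U$ of weight $a$ is an element of $\Ext^a(k\langle a\rangle,k)$. Represent it by a chain map $k\langle a\rangle[-a]\to I$ of comodules, and let $M_U$ be the cone. We do not give $M_U$ a Yetter--Drinfeld structure. For admissible $Y$ there is a long exact sequence
\begin{equation}\label{les}
\HH^{s-a,n-a}(Y)\xrightarrow{U}\HH^{s,n}(Y)\to\HH^{s,n}(M_U\otimes Y)\to\HH^{s-a+1,n-a}(Y)\xrightarrow{U}\cdots
\end{equation}
The map labelled $U$ is induced by $U\otimes\mathrm{id}_Y$. It is the Yoneda action of $U$ on $\Ext_T(k,Y)$. Indeed, for a class $x$ with source $k_g\langle n\rangle$ we have $(U\otimes\mathrm{id}_Y)\circ x=x\circ(U\otimes\mathrm{id}_{k_g\langle n\rangle})$, and tensoring on the right with $k_g\langle n\rangle$ does not change $T$-coactions.

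\begin{lem}\label{tensor_lem}
Let $Y$ and $Z$ be admissible.
\begin{enumerate}
\item Each of $\HH^{s,n}(Y\otimes Z)$ and $\HH^{s,n}(Z\otimes Y)$ is the abutment of a spectral sequence, natural in $Z$, which starts from
\[
\bigoplus_{s',n'}H^{s'}(Z)_{n'}\otimes\HH^{s-s',n-n'}(Y).
\]
\item $\HH^{s,n}(Z\otimes T)\cong H^s(Z)_n$.
\item If $Y$ is transient, every central class acts locally nilpotently on $\HH(Z\otimes Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The part $Z_{\le j}$ of weight at most $j$ is a subcomplex of comodules. A complex which lies in weights greater than $n$ has $\HH^{*,n}=0$, as one sees by tensoring it with $I$. So in weight $n$ we may replace $Z$ by $Z_{\le n}$.

The quotient $Z_{\le j}/Z_{\le j-1}$ is $\bigoplus_gZ_{j,g}\otimes k_g\langle j\rangle$, where the $Z_{j,g}$ are complexes of vector spaces. Tensoring with $k_g$ on either side is an autoequivalence that permutes the simple comodules of each weight, so it does not change $\HH$. The spectral sequence of this finite filtration gives (1).

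For (2), the complex $Z\otimes T$ consists of injectives. Its socle in weight $n$ is
\[
\bigoplus_g\Hom(k_g\langle n\rangle,Z\otimes T)=\Hom(k\langle n\rangle,Z\otimes A)=Z_n.
\]

For (3), a class of weight $n$ comes from $\HH(Z_{\le n}\otimes Y)$. Since $Z_{\le n}$ is finite dimensional, (1) shows that $Z_{\le n}\otimes Y$ is transient. A central class raises the weight and preserves $n-s$, so some power of it kills the given class.
\end{proof}

\section{Truncating the resolution}\label{trunc_section}

Fix a slope $\lambda$ for $V$, with $U_1,\dots,U_m$ and $b$ as in Definition \ref{slope_defn}. Let $a_j$ be the weight of $U_j$. Choose an integer $b_1\ge\max(b,\sum_ja_j)$. For an integer $w\ge1$, put
\[
\theta=1-\lambda,\qquad i_0=\lceil\lambda w\rceil,\qquad\alpha=\lfloor\theta w\rfloor+b_1.
\]
We will construct a complex $N$ lying in weights at least $w$, whose ordinary cohomology lies in degrees at most $\alpha+1$, and which can stand in for $k$ after tensoring with a transient complex.

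\subsection{The complex $N$}

\begin{prop}\label{N_prop}
There is a subcomplex $N\subset I$ of Yetter--Drinfeld modules, vanishing in weights less than $w$, such that $\HH(N)\to\HH(k)$ is injective and has image
\[
\bigoplus_{n\ge w,\ n-s\ge i_0}\HH^{s,n}(k).
\]
\end{prop}

\begin{proof}
For a comodule $E$, let $F^jE$ be the largest subcomodule that vanishes in weights less than $j$. If $E$ is a Yetter--Drinfeld module, then $A\cdot F^jE$ is another such subcomodule. Hence $F^jE$ is a Yetter--Drinfeld submodule.

If $E=T\otimes W$ is cofree, then $F^jE=T\otimes W_{\ge j}$, because every nonzero subcomodule of $T\otimes W_{<j}$ meets $W_{<j}$. Moreover, a map of comodules $T\otimes W_j\to T\otimes W'_j$ is determined by its effect in weight $j$. So if $W=\soc I$, then $F^jI/F^{j+1}I\cong T\otimes W_j$ as complexes of comodules.

Write $\partial$ for the differential of $I$, let $\nu(s)=\max(w,s+i_0)$, and define
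\[
N^s=\{x\in F^{\nu(s)}I^s:\ \partial x\in F^{\nu(s+1)}I^{s+1}\}.
\]
This is a subcomplex of Yetter--Drinfeld modules, and it vanishes in weights less than $w$.

If $\nu(s+1)=\nu(s)$, then $N^s=F^{\nu(s)}I^s$. Otherwise $\nu(s+1)=\nu(s)+1$, and $N^s$ is an extension of $T\otimes\ker(\partial\,|\,W^s_{\nu(s)})$ by $F^{\nu(s)+1}I^s$. In both cases $N^s$ is an injective comodule, so $\HH(N)$ is the cohomology of $N\cap W$.

In weight $n<w$ the complex $N\cap W$ is zero. In weight $n\ge w$ it consists of $W_n^s$ for $s<n-i_0$, together with the cocycles in $W_n^{n-i_0}$. This is the canonical truncation of $W_n$, and the claim follows.
\end{proof}

\subsection{The quotient is negligible}

Let $C=I/N$. By Proposition \ref{N_prop}, $\HH(C)$ is a quotient module of $\HH(k)$. Its part of topological degree $i$ is $\cH_i$ if $i<i_0$. If $i\ge i_0$, it is the quotient of $\cH_i$ by the part of weight at least $w$.

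\begin{prop}\label{C_prop}
Let $Y$ be transient and $Z$ admissible. If $H^s(Z\otimes Y)=0$ for $s>\beta$, then $\HH^s(C\otimes Z\otimes Y)=0$ for $s>\alpha+\beta$.
\end{prop}

\begin{proof}
Let $M=M_{U_1}\otimes\dots\otimes M_{U_m}$. We first show that
\begin{equation}\label{MC}
\HH^s(M\otimes C)=0\quad\text{for }s>\alpha.
\end{equation}
Filter each cone by its subcomplex $I$. The resulting spectral sequence converges to $\HH(M\otimes C)$, and its first page is the Koszul complex of $U_1,\dots,U_m$ on $\HH(C)$. That complex is a direct sum over the topological degree $i$ in $\HH(C)$. An element of the $i$th summand of total weight $n$ has degree at most $n-i$.

If $i<i_0$, then $i<\lambda w$, and the Koszul homology lies in weights $n\le i/\lambda+b$. Its degree is thus at most $\theta i/\lambda+b\le\theta w+b$. If $i\ge i_0$, the whole summand lies in weights less than $w+\sum a_j$, so its degree is at most $\theta w+\sum a_j$. This proves \eqref{MC}.

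By Lemma \ref{tensor_lem}(1), it follows that $\HH^s(M\otimes C\otimes Z\otimes Y)=0$ for $s>\alpha+\beta$. We now remove the cones one at a time.

Let $Y'$ be the tensor product of an admissible complex with $Y$, and suppose $\HH^s(Y')\ne0$. By Lemma \ref{tensor_lem}(3), after multiplying by a power of $U_j$ we find a nonzero class of degree $s'\ge s$ that is killed by $U_j$. By \eqref{les}, $\HH^{s'+a_j-1}(M_{U_j}\otimes Y')\ne0$, and $s'+a_j-1\ge s$. Thus vanishing above a given degree for $M_{U_j}\otimes Y'$ implies the same for $Y'$. Applying this $m$ times finishes the proof.
\end{proof}

\begin{cor}\label{amp_cor}
$H^s(N)=0$ for $s>\alpha+1$.
\end{cor}

\begin{proof}
The comodule $T$ is transient, since $\HH(T)=k$. Take $Y=T$ and $Z=k$ in Proposition \ref{C_prop}. Lemma \ref{tensor_lem}(2) then gives $H^s(C)=0$ for $s>\alpha$. Now use the sequence $0\to N\to I\to C\to0$.
\end{proof}

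\subsection{Tensor powers}

\begin{prop}\label{surj_prop}
Let $Y$ be transient, with $H^s(Y)=0$ for $s>\beta$. If $K\ge0$ and $s\ge K(\alpha+1)+\beta$, there is a surjection of representations of $B_K$
\[
\HH^{s,n}(N^{\otimes K}\otimes Y)\longrightarrow\HH^{s,n}(Y),
\]
where the action on the target is trivial.
\end{prop}

\begin{proof}
We may assume $K\ge1$. The maps $N^{\otimes K}\to I^{\otimes K}\leftarrow k^{\otimes K}=k$ are $B_K$-equivariant, and the second is a quasi-isomorphism. Hence $\HH(I^{\otimes K}\otimes Y)=\HH(Y)$, with trivial action.

The quotient $I^{\otimes K}/N^{\otimes K}$ has a filtration whose graded pieces are
\[
I^{\otimes(K-1-j)}\otimes C\otimes N^{\otimes j}\simeq C\otimes N^{\otimes j},\qquad0\le j<K.
\]
By Corollary \ref{amp_cor}, the ordinary cohomology of $N^{\otimes j}\otimes Y$ vanishes above degree $j(\alpha+1)+\beta$. So Proposition \ref{C_prop} gives
\[
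\HH^s\big((I^{\otimes K}/N^{\otimes K})\otimes Y\big)=0\quad\text{for }s>\alpha+(K-1)(\alpha+1)+\beta.
\]
The long exact sequence gives the surjectivity.
\end{proof}

\section{Cohomological growth}\label{growth_section}

The purpose of this section is to prove the following bound.

\begin{thm}\label{main_thm}
Let $0<\lambda<1$ with $\lambda\le\lambda(V)$. Let $Y$ be a transient complex with $H^s(Y)=0$ for all large $s$, and suppose that $\sum_n\dim\HH^{*,n}(Y)\,y^n$ converges for $0<y<1/(2d)$. Then for every $\eps>0$ there is a constant $D$ such that, for all $s,n\ge0$,
\[
\dim\HH^{s,n}(Y)\le D\,(1+\eps)^n\,(2d)^{\,n-\frac{s}{1-\lambda}}.
\]
\end{thm}

In terms of $i=n-s$, the exponent of $2d$ is $(i-\lambda n)/(1-\lambda)$. Note that no range of vanishing is assumed for $Y$. The theorem supplies one, since a dimension less than $1$ is zero. Taking $Y=k$ gives the following.

\begin{cor}\label{vanishing_cor}
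Let $0<\lambda<1$, and suppose $H_i(B_n;V^{\otimes n})=0$ for $n>i/\lambda+b$. Then
\[
\dim H_i(B_n;V^{\otimes n})\ll_{V,\lambda,\eps}(1+\eps)^n(2d)^{\frac{i-\lambda n}{1-\lambda}}.
\]
\end{cor}

\subsection{Counting trivial composition factors}

For a finite dimensional representation $E$ of $B_K$, let $[E]$ be the multiplicity of the trivial representation as a composition factor. Our representations need not be semisimple, so this is the quantity that behaves well in spectral sequences.

\begin{lem}\label{ind_lem}
If $B'\le B_K$ has finite index and $E$ is a finite dimensional representation of $B'$, then $[\Ind_{B'}^{B_K}E]\le\dim E$.
\end{lem}

\begin{proof}
Both sides are additive in exact sequences, so we may assume that $E$ is simple. Let $B''\le B'$ be normal and of finite index in $B_K$. By Clifford's theorem $E$, and hence $\Ind E$, is semisimple over $B''$. As $k$ has characteristic zero, averaging shows that $\Ind E$ is semisimple over $B_K$. Therefore $[\Ind E]=\dim\Hom_{B'}(E,k)\le\dim E$.
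\end{proof}

Keep the notation of Section \ref{trunc_section}, and let $P=H^*(N)$. This is a Yetter--Drinfeld module over $A$ with an additional grading by degree, and $H^*(N^{\otimes K})=P^{\otimes K}$ as representations of $B_K$. The point of the next estimate is that the base of the exponential in $K$ does not depend on $w$.

\begin{prop}\label{count_prop}
For $0<y<1/(2d)$ there is a constant $D(w,y)$ such that, for all $K\ge0$,
\[
\sum_n\big[(P^{\otimes K})_n\big]\,y^{n-Kw}\le D(w,y)\,(K+1)^{(2d)^w}\,(2|\Gamma|)^K.
\]
\end{prop}

\begin{proof}
It is enough to bound the sum over $n\le n_0$, uniformly in $n_0$.

Choose a nonzero vector $v$ of lowest weight in $P$, homogeneous for all the gradings. Then $kv$ is a subcomodule, so $Av$ is a Yetter--Drinfeld submodule. Repeat this in $P/Av$, and continue. After finitely many steps we obtain submodules
\[
0=P_0\subset P_1\subset\dots\subset P_r\subset P
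\]
such that $P/P_r$ vanishes in weights at most $n_0$, and each $L_a=P_a/P_{a-1}$ is generated by a single homogeneous vector. Write $w+j(a)$ for the weight of that vector, so that $j(a)\ge0$. By \eqref{dimI}, at most $(2d)^{w+j}$ indices $a$ have $j(a)=j$. Since $L_a$ is a cyclic $A$-module,
\begin{equation}\label{La}
\sum_n\dim(L_a)_n\,y^{n-w}\le\frac{|\Gamma|\,y^{j(a)}}{1-dy}\le2|\Gamma|\,y^{j(a)}.
\end{equation}

In weights at most $n_0$ we have $P^{\otimes K}=P_r^{\otimes K}$. Filter $P_r^{\otimes K}$ by the sums of the subspaces $P_{a_1}\otimes\dots\otimes P_{a_K}$ with $a_1+\dots+a_K$ at most a given value. By naturality of the braiding, this filtration is stable under $B_K$, and its associated graded representation is $(\bigoplus_aL_a)^{\otimes K}$.

The group $B_K$ permutes the summands $L_{a_1}\otimes\dots\otimes L_{a_K}$ through the symmetric group. The orbits correspond to the multisets $\mu=\{a_1,\dots,a_K\}$, and the sum over an orbit is induced from any one of its summands. By Lemma \ref{ind_lem} and \eqref{La},
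\[
\sum_{n\le n_0}\big[(P^{\otimes K})_n\big]\,y^{n-Kw}\le(2|\Gamma|)^K\sum_\mu y^{j(a_1)+\dots+j(a_K)}.
\]
Each index with $j(a)=0$ occurs in $\mu$ between $0$ and $K$ times. Allowing arbitrary multiplicities for the other indices, we see that the sum over $\mu$ is at most
\[
(K+1)^{(2d)^w}\prod_{j\ge1}(1-y^j)^{-(2d)^{w+j}}.
\]
The product converges because $2dy<1$, and we take it as $D(w,y)$.
\end{proof}

\subsection{The proof of Theorem \ref{main_thm}}

Choose $\beta\ge0$ with $H^s(Y)=0$ for $s>\beta$. Since $\HH^{s,n}(k)=0$ for $s>n$, Lemma \ref{tensor_lem}(1), applied to $k\otimes Y$, shows that $\HH^{s,n}(Y)=0$ for $s>n+\beta$. So we may assume $s\le n+\beta$.

A small decrease in $\lambda$ then changes the asserted bound by a factor which can be absorbed into $D(1+\eps)^n$. We may therefore assume that $\lambda$ is a slope, and use the notation of Section \ref{trunc_section}.

Fix $\eta\in(0,1)$ and $w\ge1$, to be chosen at the end, and let $y^{-1}=2d(1+\eta)$. Put
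\[
K=\max\Big(0,\Big\lfloor\frac{s-\beta}{\alpha+1}\Big\rfloor\Big).
\]
Since $\theta w\le\alpha+1\le\theta w+b_1+1$ and $s-\beta\le n$, we have
\begin{equation}\label{K}
K\le\frac{n}{\theta w},\qquad n-Kw\le n-\frac{s}{\theta}+\frac{(b_1+1)\,n}{\theta^2w}+w+\frac{\beta}{\theta}.
\end{equation}

Apply Proposition \ref{surj_prop} if $K\ge1$; for $K=0$ the first inequality below is trivial. The spectral sequence of Lemma \ref{tensor_lem}(1) for $Z=N^{\otimes K}$ is $B_K$-equivariant. Hence
\begin{align*}
\dim\HH^{s,n}(Y)&\le\big[\HH^{s,n}(N^{\otimes K}\otimes Y)\big]\\
&\le\sum_{n'}\big[(P^{\otimes K})_{n'}\big]\,\dim\HH^{*,n-n'}(Y)\\
&\le y^{-(n-Kw)}\Big(\sum_{n'}\big[(P^{\otimes K})_{n'}\big]y^{n'-Kw}\Big)\Big(\sum_{n''}\dim\HH^{*,n''}(Y)\,y^{n''}\Big).
\end{align*}
The last factor is finite by hypothesis. Insert Proposition \ref{count_prop} and \eqref{K}, and use $s\ge0$ and $y^{-1}\le4d$. Up to a constant independent of $s$ and $n$, the right side is at most
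\[
(n+1)^{(2d)^w}\cdot\Big((1+\eta)\,(2|\Gamma|)^{\frac1{\theta w}}\,(4d)^{\frac{b_1+1}{\theta^2w}}\Big)^n\cdot(2d)^{\,n-s/\theta}.
\]
The constant $b_1$ does not depend on $w$. So we can choose $\eta$ small and $w$ large enough that the quantity in large parentheses is less than $1+\eps$. The polynomial factor is then absorbed, and the theorem follows. \qed

\section{Counting $G$-covers}\label{hurwitz_section}

Now let $c$ be a conjugacy class generating $G$, let $k=\Q$, and let $V=\Q c$, so that $d=|c|$. Then $\cH_i=\bigoplus_nH_i(\Hur^c_{G,n};\Q)$. Put $e=2|G|$. For $g\in c$, let $x_g=[g]^e\in\cH_0$; this is a central class.

\subsection{Stable homology}

We call a subset $c'\subseteq c$ a subrack if it is closed under conjugation by its own elements. Let $c'_1,\dots,c'_m$ be its orbits under the group it generates. Write $\CHur^{c'}_{n_1,\dots,n_m}$ for the union of the components of Hurwitz space whose tuples generate the subrack $c'$ and have $n_j$ entries in $c'_j$. For $c'=c$ this is $\CHur^c_{G,n}$.

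\begin{thm}[Landesman--Levy \cite{ll1,ll2}]\label{ll_thm}
There are constants $I_0,J_0\ge1$, depending only on $c$, with the following properties.
\begin{enumerate}
\item For every subrack $c'$ and every $g\in c'_j$, multiplication by $[g]$ is an isomorphism
\[
H_i(\CHur^{c'}_{n_1,\dots,n_j,\dots,n_m};\Q)\to H_i(\CHur^{c'}_{n_1,\dots,n_j+1,\dots,n_m};\Q)
\]
whenever $n_j>I_0i+J_0$.
\item If $n>I_0i+J_0$, the projection from each component of $\CHur^c_{G,n}$ to $\Conf_n$ induces an isomorphism on $H_i(-;\Q)$. In other words, $\cU_{i,n}=0$.
\end{enumerate}
\end{thm}

\begin{prop}\label{positive_prop}
$\lambda(G,c)>0$.
\end{prop}

\begin{proof}
We use the central classes $x_g$ for $g\in c$. Filter $\cH_i$ by the size of the subrack generated by a tuple. The graded pieces are direct sums of the modules
\[
\bigoplus_{n_1,\dots,n_m}H_i(\CHur^{c'}_{n_1,\dots,n_m};\Q),
\]
on which $x_g$ acts by zero for $g\notin c'$. The Koszul complex of such a module is the tensor product of a finite dimensional exterior algebra with the Koszul complex on $(x_g)_{g\in c'}$, which is multigraded.

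Consider a multidegree with $n_j>I_0i+J_0+e|c|$, and choose $g\in c'_j$. In this multidegree the latter complex is the cone of multiplication by $x_g$, which is a termwise isomorphism by Theorem \ref{ll_thm}(1). So it is acyclic there. It follows that the Koszul homology of $\cH_i$ vanishes in weights greater than $|c|I_0i+O(1)$.
\end{proof}

\subsection{Connected covers}

If $Q$ is a $\Gamma$-graded differential graded left $\Omega$-module, the twisted tensor product $T\otimes Q$ is a complex of cofree comodules with socle $Q$. For the modules used below it is admissible, and $\HH(T\otimes Q)=H(Q)$ as a module over $H(\Omega)$.

For a subgroup $H\le G$, let $T_H$ be the span of the words in $c\cap H$. Braid moves preserve the subgroup generated by a word. So the projection $T\to T_H$ which kills all other words is a map of coalgebras, and the cobar complex $\Omega_H$ of $T_H$ is a quotient of $\Omega$. Let $\Omega^{=H}\subseteq\Omega_H$ be the submodule spanned by the basis elements whose letters generate $H$. By \eqref{etw_eqn},
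\[
\HH^{s,n}(T\otimes\Omega^{=G})=H_{n-s}(\CHur^c_{G,n};\Q).
\]

\begin{lem}\label{conn_lem}
$H^s(T\otimes\Omega^{=G})=0$ for all large $s$.
\end{lem}

\begin{proof}
We first show that $T\otimes\Omega_H$ has cohomology only in degree zero. This is the cobar complex of $T$ as a right $T_H$-comodule.

The coaction on a word is a signed sum over the subwords whose letters all lie in $H$. The chosen subword becomes the right tensor factor. The other letters form the left factor, each conjugated by the product of the chosen letters that precede it. Such a conjugation does not change whether a letter lies in $H$.

Write each word as $uz$, where $z$ is its longest final segment with letters in $H$, and filter $T$ by the length of $u$. If a letter of $u$ is chosen, this length drops. If none is chosen, $u$ is unchanged. So we have a filtration by right $T_H$-subcomodules, finite in each weight, whose associated graded is the cofree comodule $\bigoplus_uu\otimes T_H$. This proves the assertion.

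Now $\Omega_H/\Omega^{=H}$ has a finite filtration by submodules whose quotients are the $\Omega^{=H'}$, for $H'$ a proper subgroup of $H$. By induction on $|H|$, each $T\otimes\Omega^{=H}$ has cohomology in a bounded range of degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti_thm}]
Let $U=\sum_{g\in c}x_g$. The map whose kernel defines $\cU_{i,n}$ commutes with multiplication by each $x_g$, so $U$ carries $\cU_{i,n}$ into $\cU_{i,n+e}$.

The action of $x_g$ on $H_0(\CHur^c_{G,n})$ does not depend on $g\in c$. Indeed, a block with trivial product can be conjugated, by braid moves, by any element of the group generated by the other entries; see \cite[Proposition 3.4]{evw}. By Theorem \ref{ll_thm}(2), it follows that $U=|c|\,x_g$ on $H_i(\CHur^c_{G,n})$ when $n>I_0i+J_0$. By Theorem \ref{ll_thm}(1), this map is an isomorphism.

Consider the complex
\[
Y=M_U\otimes(T\otimes\Omega^{=G}).
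\]
By \eqref{les} and the previous paragraph, $Y$ is transient. Its ordinary cohomology is bounded in degree, by Lemma \ref{conn_lem}. Since $\dim\Omega_n\le(2d)^n$, the sequence \eqref{les} also gives $\dim\HH^{*,n}(Y)\le2(2d)^n$. So Theorem \ref{main_thm} applies to $Y$.

We may assume $i\le n$, since otherwise $\cU_{i,n}=0$. By \eqref{les}, the kernel of $U$ on $\cU_{i,n}$ has dimension at most $\dim\HH^{n+e-i-1,\,n+e}(Y)$. Hence
\[
\dim\cU_{i,n}\le\dim\HH^{n+e-i-1,\,n+e}(Y)+\dim\cU_{i,n+e}.
\]
Iterate this until the weight exceeds $I_0i+J_0$, at which point the last term vanishes. We obtain a sum of $O(n)$ terms $\dim\HH^{n'-i-1,n'}(Y)$ with $n<n'\le I_0n+J_0+e$. For any $\delta>0$, each of them is
\[
\ll(1+\delta)^{n'}(2d)^{\frac{i+1-\lambda n'}{1-\lambda}}\ll(1+\delta)^{I_0n}(2d)^{\frac{i-\lambda n}{1-\lambda}}.
\]
Choosing $\delta$ with $(1+\delta)^{I_0}<1+\eps$ gives the theorem.
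\end{proof}

\subsection{Points over finite fields}

\begin{proof}[Proof of Theorem \ref{count_thm}]
We use three facts from \cite[\S8.2]{etw}, which builds on \cite[\S7]{evw}. The scheme $\Hn=\Hn^c_{G,n}$ is finite \'etale over $\Conf_n$. We have $N_n(q)=|Z_G|\,|\Hn(\F_q)|$. Finally, for a suitable prime $\ell$, the space $H_c^{2n-i}(\Hn_{\bar\F_q},\Q_\ell)$ has the same dimension as $H_i(\CHur^c_{G,n}/G;\Q)$. The analogous comparison holds for $\Conf_n$.

Pulling back to each geometric component gives a Frobenius-equivariant injection
\[
\Q_\ell[\pi_0(\Hn_{\bar\F_q})]\otimes H_c^{2n-i}(\Conf_{n,\bar\F_q},\Q_\ell)\hookrightarrow H_c^{2n-i}(\Hn_{\bar\F_q},\Q_\ell).
\]
For $n\ge2$, the alternating trace of Frobenius on the left is $\kappa_n(q)(q^n-q^{n-1})$. The map defining $\cU_{i,n}$ is $G$-equivariant, and it is surjective by transfer. So the cokernel of the injection above has dimension $\dim\cU_{i,n}^G$. By the trace formula and Deligne's bounds \cite{weil2},
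\[
\Big|\,|\Hn(\F_q)|-\kappa_n(q)(q^n-q^{n-1})\Big|\le\sum_{i=0}^n\dim\cU_{i,n}\cdot q^{\,n-i/2}.
\]

Choose $\lambda'$ with $\max(0,\lambda-\eps/2)<\lambda'<\lambda$. Apply Theorem \ref{betti_thm} with $\lambda'$ in place of $\lambda$, and with a sufficiently small $\delta$ in place of $\eps$. There are three ranges of $i$.
\begin{itemize}
\item If $i<(\lambda'-\eps/2)n$ and $n$ is large, the bound for $\dim\cU_{i,n}$ is less than $1$. These terms vanish.
\item If $(\lambda'-\eps/2)n\le i\le\lambda'n$, the $i$th term is $O\big((1+\delta)^nX^{1-\lambda/2+\eps/2}\big)$.
\item If $\lambda'n\le i\le n$, the logarithm of $(2|c|)^{(i-\lambda'n)/(1-\lambda')}q^{n-i/2}$ is an affine function of $i$, so it is largest at an endpoint. The $i$th term is therefore
\[
O\Big((1+\delta)^n\big(X^{1-\lambda'/2}+(2|c|)^nX^{1/2}\big)\Big).
\]
\end{itemize}
Summing over $i$ gives the stated error term. The last assertion holds because $(2|c|)^n\le X^{(1-\lambda)/2}$ when $q\ge(2|c|)^{2/(1-\lambda)}$.
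\end{proof}

\begin{thebibliography}{EVW}

\bibitem[Ch]{chang} K. Chang, \emph{Hurwitz spaces, Nichols algebras, and Igusa zeta functions}, arXiv:2306.10446.

\bibitem[D1]{hodge2} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[D2]{weil2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[El]{bourbaki} J. S. Ellenberg, \emph{Recent progress around Cohen--Lenstra heuristics}, S\'eminaire Bourbaki, no.~1251, arXiv:2606.06024.

\bibitem[ETW]{etw} J. S. Ellenberg, T. Tran and C. Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem[EVW]{evw} J. S. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. \textbf{183} (2016), 729--786.

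\bibitem[LL0]{ll0} A. Landesman and I. Levy, \emph{The Cohen--Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces}, preprint.

\bibitem[LL1]{ll1} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[LL2]{ll2} A. Landesman and I. Levy, \emph{The stable homology of Hurwitz modules and applications}, preprint, 2025.

\bibitem[Ma1]{ma1} Z. Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$}, arXiv:2606.26440.

\bibitem[Ma2]{ma2} Z. Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\F_q[t]$}, arXiv:2611.23721.

\bibitem[Ra]{radford} D. E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), 322--347.

\bibitem[RW]{rw} O. Randal-Williams, \emph{A chromatic approach to homological stability}, arXiv:2508.20629.

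\bibitem[Re]{regev} A. Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. \textbf{11} (1972), 131--152.

\end{thebibliography}

\end{document}
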